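\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\Dch}{D_{\mathrm{Ch}}}
\newcommand{\tP}{\tau^{\texttt{PFA}}_\alpha}
\newcommand{\tA}{\tau^{\texttt{ARL}}_\gamma}
\newcommand{\tW}{\tau^{\texttt{WIN}}_\gamma}
\newcommand{\Cp}{\mathcal C^{\mathrm{pfa}}_\alpha}
\newcommand{\Cl}{\mathcal C^{\mathrm{lin}}_\gamma}
\newcommand{\Co}{\mathcal C^{\mathrm{opt}}_\gamma}
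\newcommand{\Risk}{\mathcal J}
\newcommand{\pf}[1]{\medskip\noindent\textbf{Proof of #1.}}
\newcommand{\done}{\hfill$\blacksquare$}

\title{The optimal delay of distribution-free sequential change detection,\\ from early to late changepoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the first-order optimal delay for detecting a change from an unknown law $P_0$ to an unknown law $P_1$ after an unknown time $T$, when false alarms must be controlled under every iid law. Put $B=\log(T/\alpha)$ if the probability of false alarm (PFA) is at most $\alpha$, and $B=\log\gamma$ if the average run length (ARL) is at least $\gamma$. Bhattacharyya and Ramdas showed that the optimal delay is $B/\KL(P_1\|P_0)$ when $T/B\to\infty$. We treat every limit $c\in[0,\infty]$ of $T/B$ and every pair $P_0\ne P_1$. The optimal delay is $\delta(c)B$, where $\delta(c)$ solves a weighted Jensen--Shannon equation, and one nonrandomized statistic attains it for all pairs. The constant $\delta(c)$ is finite exactly when $c\KL(P_0\|P_1)>1$. Below this threshold, PFA-valid detection is impossible and the ARL delay is a power of $\gamma$. Each moment of the ARL delay has its own transition, located by a R\'enyi divergence, and we find the exact exponents. For e-detectors the transition of the mean is located by the Chernoff information, so e-detectors can be polynomially slow where a logarithmic delay is possible. Our PFA rule is also second-order optimal for regular pairs, while no detector converges to the first-order limit at a prescribed rate for all pairs.
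\end{abstract}

\noindent\textbf{Keywords:} Distribution-free inference; sequential changepoint detection; e-values; Jensen--Shannon divergence; R\'enyi divergence; detection delay.

\section{Introduction}

Monitoring often starts shortly before the event it is meant to catch. A model is redeployed or a sensor is replaced, and the only record of normal behavior is the data collected since. A detector that is valid for every data distribution must learn from this record what is normal, so a short record should slow it down. This paper computes by how much.

Let $X_1,X_2,\ldots$ be independent observations in a measurable space $\mathcal X$, with
\begin{equation}\label{eq:model}
X_i\sim P_0\quad(i\le T),\qquad X_i\sim P_1\quad(i>T).
\end{equation}
The laws $P_0\ne P_1$ and the changepoint $T\ge1$ are unknown. We write $\P_T$ for the law \eqref{eq:model}, and $\P_{R,\infty}$ for the law under which all observations are iid from $R$. A detector is a stopping time $\tau\ge1$. It controls the PFA at level $\alpha$ if $\P_{R,\infty}(\tau<\infty)\le\alpha$ for every $R$. It controls the ARL at level $\gamma$ if $\E_{R,\infty}\tau\ge\gamma$ for every $R$. Like \citet{BR}, we add to ARL control the bound $\P_{R,\infty}(\tau\le m)\le m/\gamma$. The amount of log-evidence needed for an alarm is then
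\[
B:=\log(T/\alpha)\quad\text{under PFA control},\qquad B:=\log\gamma\quad\text{under ARL control}.
\]

\citet{BR} construct randomized conformal detectors with delay $(1+o(1))B/\KL(P_1\|P_0)$ and prove that this is minimax over a window of changepoints. They assume that the divergence is finite and that the change is \emph{late}, meaning $T/B\to\infty$. Their ARL minimax theorem also assumes $T=o(\gamma)$.

We remove these restrictions, and the answer changes. After $T+d$ observations, the no-change law that is hardest to rule out is the mixture $M$ of $P_0$ and $P_1$ in proportions $T:d$. The evidence against it is
\begin{equation}\label{eq:J}
J(T,d):=T\KL(P_0\|M)+d\KL(P_1\|M),\qquad M:=\frac{TP_0+dP_1}{T+d}.
\end{equation}
We show that the optimal delay is, to first order, the solution $d$ of $J(T,d)=B$. Since $J(T,d)$ never exceeds $T\KL(P_0\|P_1)$, there may be no solution, and we describe what happens in that case too.

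\paragraph{Notation.}
We write $D:=\KL(P_1\|P_0)$, and $D_1:=\KL(P_0\|P_1)$ for the divergence in the other direction. The R\'enyi divergences and the Chernoff information are
\[
D_a:=\frac{1}{a-1}\log\int dP_0^{\,a}\,dP_1^{1-a}\quad(0<a<1),\qquad \Dch:=\sup_{0<a<1}(1-a)D_a .
\]
All of these lie in $(0,\infty]$, and $D_a\uparrow D_1$ as $a\uparrow1$ \citep{vEH}. We put $I_N(\kappa):=\{\lceil\kappa N\rceil,\ldots,N\}$ for $\kappa\in(0,1)$ and $Pf:=\int f\,dP$. The standard normal distribution function is $\Phi$.

\subsection{Summary of contributions}
\begin{itemize}
\item \textbf{The optimal delay on every changepoint scale.} If $T/B\to c\in[0,\infty]$, the optimal delay is $\delta(c)B$, where $\delta(c)$ solves $J(c,\delta)=1$ (Theorems~\ref{th:pfa} and~\ref{th:arl}). One nonrandomized statistic attains it under both criteria, without finiteness or absolute continuity assumptions. The lower bounds apply even to valid detectors designed for the true pair. The case $c=\infty$, $D<\infty$ recovers the minimax theorems of \citet{BR}.
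\item \textbf{Phase transitions.} PFA-valid detection is impossible if $cD_1<1$. Under ARL control, the optimal $L^\rho$ norm of the delay is asymptotic to $\delta(c)\log\gamma$ if $cD_{1/(1+\rho)}>1$, and is $\gamma^{1-cD_{1/(1+\rho)}+o(1)}$ otherwise.
\item \textbf{The cost of e-detectors.} Among e-detectors, the transition of the mean delay moves from $cD_{1/2}=1$ to $c\Dch=1$. We find the exact exponent below it (Theorem~\ref{th:opt}).
\item \textbf{Second-order optimality and its limits.} For regular pairs our PFA rule also attains the optimal term of order $\sqrt B$ (Theorem~\ref{th:second}). For unrestricted pairs, no detector has any rate for the first-order remainder (Theorem~\ref{th:limits}).
\end{itemize}

\subsection{Related Work}

\paragraph{Late changes.}
The closest work is \citet{BR}, which builds on conformal test martingales \citep{Vovk}. We use their false-alarm criteria and their restart weights. \citet{SR} obtain the constant $1/D$ for late changes, with lower bounds, by minimizing aggregated point-null e-processes over the no-change law. They require growth conditions on these e-processes. \citet{LPO} obtain delays of the optimal order $\log T$ using a fixed reference sample. \citet{LX} treat exponential families with unknown parameters on both sides of the change. \citet{Ram2} characterizes the sharp constants when the pre- and post-change classes are separated in advance.

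\paragraph{Early changes.}
For changes in a sub-Gaussian mean, it is known up to constant or logarithmic factors that the pre-change sample must have size about $B$ divided by the squared shift; see \citet{Maillard}, \citet{Yu} and \citet{HV}. We are not aware of an earlier determination of the distribution-free constant at finite $c$, of the transitions for moments, or of the gap for e-detectors.

\paragraph{Two-sample tests and e-values.}
The divergence \eqref{eq:J} governs classification from training data on finite alphabets \citep{Gutman,ZTM}. Our basic e-value is that of \citet{TLG}, written in terms of a classifier and then mixed over histograms. Predicting sample labels is also the basis of the sequential test of \citet{LC} and of the Jensen--Shannon change detector of \citet{Puchkin}. E-detectors are due to \citet{Shin}, and \citet{Ram1} characterizes their false-alarm guarantee.

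\paragraph{Proof techniques.}
Our lower bounds adapt the change-of-measure argument of \citet{Lai}, the guessing inequality of \citet{Arikan}, the testing exponent of \citet{Hoeffding}, and random-sign mixtures \citep{IS}. The hazard bound in Theorem~\ref{th:valid} uses the induction behind the local lemma of \citet{EL}.

\paragraph{Outline of the paper.}
Section~\ref{sec:background} defines the detectors and states their validity. Section~\ref{sec:opt} contains the optimality results, Section~\ref{sec:example} works out a Gaussian example, and Section~\ref{sec:conc} concludes. Appendix~\ref{app:lemmas} states auxiliary lemmas and Appendix~\ref{app:proofs} gives all proofs.

\section{Background and Main Results}\label{sec:background}

\subsection{Preliminaries}

We assume throughout that the $\sigma$-field of $\mathcal X$ is generated by a sequence of sets, as it is on every standard Borel space. Let $\Pi_k$ be the partition generated by the first $k$ sets. It has at most $2^k$ cells. On $[0,1]$ we use the dyadic partitions. Some assumption of this kind is needed: on $\{0,1\}^{\mathbb R}$, every detector depends on countably many coordinates and misses a change in any other.

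Detectors are stopping times of $\mathcal H_t:=\sigma(X_i,\lambda_i:i\le t)$, where the $\lambda_i$ are independent uniform randomizers. We consider three classes, each defined by conditions that must hold for \emph{every} law $R$:
\begin{align*}
\Cp:&\quad \P_{R,\infty}(\tau<\infty)\le\alpha;\\
\Cl:&\quad \E_{R,\infty}\tau\ge\gamma\ \text{ and }\ \P_{R,\infty}(\tau\le m)\le m/\gamma\ \text{ for all }m;\\
\Co:&\quad \P_{R,\infty}(\tau<\infty,\ \tau\le\sigma)\le\E_{R,\infty}\sigma/\gamma\ \text{ for all stopping times }\sigma.
\end{align*}
The last condition is the optional-horizon inequality. Taking $\sigma=m$ and $\sigma=\tau$ shows that $\Co\subseteq\Cl$. An e-detector is a nonnegative adapted process $Z$ with $\E_{R,\infty}Z_\sigma\le\E_{R,\infty}\sigma$ for all $R$ and $\sigma$. By Markov's inequality, the time at which it first reaches $\gamma$ belongs to $\Co$.

For $1\le n\le T$ and $d\ge1$, let $M=(nP_0+dP_1)/(n+d)$ and define the log-likelihood ratio
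\[
\Lambda(n,d):=\sum_{i=T-n+1}^{T}\log\frac{dP_0}{dM}(X_i)+\sum_{i=T+1}^{T+d}\log\frac{dP_1}{dM}(X_i).
\]
Under $\P_T$ it has mean $J(n,d)$ and variance at most $2(n+d)$, whatever the pair (Lemma~\ref{lem:growth}). We write $J_k$ and $\Lambda_k$ for the same quantities computed from the restrictions of $P_0$ and $P_1$ to $\Pi_k$.

\subsection{The late-change constant and its limitations}

Formula \eqref{eq:J} defines $J(s,x)$ for real $s,x>0$. Set $J(0,x)=J(s,0):=0$ and $J(\infty,x):=xD$.

\begin{definition}[Delay profile]
For $c\in[0,\infty]$, let $\delta(c):=\inf\{x>0:J(c,x)>1\}$, with $\inf\varnothing=\infty$.
\end{definition}

Thus $\delta(\infty)=1/D$, which is zero if $D=\infty$. For $0<c<\infty$, Lemma~\ref{lem:J} shows that $\delta(c)$ is finite exactly when $cD_1>1$. In that case it is the unique root of $J(c,x)=1$.

The same lemma gives $\delta(c)>1/D$ for every finite $c$. Our lower bounds will therefore show that the late-change assumption of \citet{BR} is necessary for their constant. A detector that only has to be valid under a known $P_0$ can use CUSUM and has constant $1/D$ at every $T$. The excess $\delta(c)-1/D$ is the price of distribution-free validity.

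\subsection{Our method for distribution-free change detection}

We compare two adjacent blocks of observations: $n$ observations following time $r\ge0$, and the next $d$. Put $\theta=d/(n+d)$. A \emph{classifier} is a measurable map $\phi:\mathcal X\to[0,1]$, read as a guess of the probability that a point belongs to the second block. Its likelihood ratio against the constant guess $\theta$ is
\[
E^\phi(r,n,d):=\prod_{i=r+1}^{r+n}\frac{1-\phi(X_i)}{1-\theta}\prod_{i=r+n+1}^{r+n+d}\frac{\phi(X_i)}{\theta}.
\]
We average this over classifiers whose values on the cells of $\Pi_k$ are independent and uniform. If $n_C$ and $d_C$ count the points of the two blocks in cell $C$, the average is
\[
E_k(r,n,d):=\frac{(n+d)^{n+d}}{n^nd^d}\prod_{C\in\Pi_k}\frac{n_C!\,d_C!}{(n_C+d_C+1)!}.
\]
Finally we mix over resolutions and attach a summable weight to the block lengths:
\[
G(r,n,d):=\frac{1}{n(n+1)d(d+1)}\sum_{k=1}^{n+d}2^{-k}E_k(r,n,d).
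\]
We abbreviate $G_T(n,d):=G(T-n,n,d)$ for the pair of blocks that meet at the changepoint.

\begin{lemma}[The window statistic]\label{lem:window}
For every $R$ and $r$, $\sum_{n,d\ge1}\E_{R,\infty}G(r,n,d)\le1$. If $1\le k\le n+d$ and $\phi$ is constant on the cells of $\Pi_k$, then
\[
G(r,n,d)\ge(n+d+1)^{-2^{k+2}}E^\phi(r,n,d).
\]
\end{lemma}

\begin{definition}[Statistics and stopping times]
Let $w_r:=1/\log(e+r)-1/\log(e+r+1)$ for $r\ge0$, so that $\sum_rw_r=1$. Let $W:=\lceil\log^2\gamma\rceil$. Define
\[
S_t:=\sum_{r+n+d\le t}w_rG(r,n,d),\qquad V_t:=\sum_{n+d\le t\wedge W}G(t-n-d,n,d),
\]
and the alarms
\begin{align*}
\tP&:=\inf\{t\ge1:S_t\ge1/\alpha\},\\
\tA&:=\inf\{t\ge1:tS_t\ge4\gamma\}\wedge\lceil2\gamma\rceil,\\
\tW&:=\inf\{t\ge1:V_t\ge4\gamma\text{ or }\lambda_t\le1/(4\gamma)\}.
\end{align*}
\end{definition}

The first two rules use the same nondecreasing statistic and no randomization. The factor $t$ in $\tA$ lets evidence that was too weak for an immediate alarm cause a later one. This is what makes the rule optimal for early changes. The window rule $\tW$ is randomized, but it has no forced stopping time and it satisfies the optional-horizon inequality.

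\begin{theorem}[Distribution-free validity]\label{th:valid}
Let $\alpha\in(0,1)$ and $\gamma\ge25$, and let $R$ be any law.
\begin{enumerate}
\item $\tP\in\Cp$.
\item $\tA\in\Cl$, and $\P_{R,\infty}(\tA>T)\ge1/2$ for all $T<2\gamma$.
\item $\tW\in\Co$, $\E_{R,\infty}\tW\le4\gamma$, and $\P_{R,\infty}(\tW=t\mid\tW\ge t)\le1/\gamma$ for all $t$.
\end{enumerate}
The bounds in parts 1 and 2 also hold for every infinite exchangeable sequence.
\end{theorem}

\section{Optimality properties}\label{sec:opt}

In the asymptotic statements, the pair $(P_0,P_1)$ is fixed, while the changepoint and the false-alarm level vary along a sequence with $B\to\infty$. Every such sequence has a subsequence on which $T/B$ converges in $[0,\infty]$, so assuming a limit loses no generality.

\subsection{Impossibility results}

Three no-change laws limit a valid detector: the mixture $M$, the post-change law and the pre-change law. Each gives a finite-sample bound.

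\begin{proposition}[Finite-sample lower bounds]\label{prop:lower}
Let $\tau$ be a detector, let $T,d\ge1$, and let $y\in\mathbb R$.
\begin{enumerate}
\item With $M$ as in \eqref{eq:J}, $\P_T(\tau\le T+d)\le e^y\,\P_{M,\infty}(\tau\le T+d)+\P_T\{\Lambda(T,d)>y\}$.
\item If $P_0\ll P_1$, every event $F$ satisfies $\P_T(F)\le e^y\,\P_{P_1,\infty}(F)+P_0^T\{\sum_{i\le T}\log\frac{dP_0}{dP_1}(X_i)>y\}$.
\item If $P_1\ll P_0$ and $I$ is a finite nonempty set of changepoints, then
\[
\frac1{|I|}\sum_{T\in I}\P_T(T<\tau\le T+d)\le\frac{de^y}{|I|}\,\P_{P_0,\infty}(\tau<\infty)+P_1^d\Big\{\sum_{i\le d}\log\frac{dP_1}{dP_0}(X_i)>y\Big\}.
\]
\item If $\tau\in\Cl$, $\gamma\ge1$ and $\rho>0$, then
\[
(\E_T\tau^\rho)^{1/\rho}\ge\frac{\gamma}{1+\log\gamma}\,\exp\{-TD_{1/(1+\rho)}\}.
\]
\end{enumerate}
\end{proposition}

\subsection{Upper bounds on detection delay}

Associate with $\tP$, $\tA$ and $\tW$, respectively, the boundaries
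\begin{equation}\label{eq:b}
b=\log\frac{(T+3)\log^2(T+3)}{\alpha},\qquad b=\log\{16\gamma\log^2(T+3)\},\qquad b=\log(4\gamma).
\end{equation}
Each is $B+O(\log B)$, provided that $T<2\gamma$ in the second case.

\begin{proposition}[Finite-sample upper bound]\label{prop:upper}
Let $\tau$ be one of the three rules and let $b$ be its boundary. Let $1\le n\le T$, $d\ge1$ and $1\le k\le n+d$. For $\tW$, assume also that $n+d\le W$. Then $\log G_T(n,d)\ge b$ implies $\tau\le T+d$. If $y:=J_k(n,d)-b-2^{k+2}\log(n+d+1)$ is positive, then
\[
\P_T(\tau>T+d)\le\frac{2(n+d)}{y^2}.
\]
\end{proposition}

\subsection{A minimax guarantee for PFA}

\begin{theorem}[Optimal delay under PFA control]\label{th:pfa}
Let $P_0\ne P_1$ be arbitrary. Suppose that $B=\log(T/\alpha)\to\infty$ and $T/B\to c\in[0,\infty]$.
\begin{enumerate}
\item For every $x>\delta(c)$, $\ \P_T(\tP>T+xB)\to0$.
\item Let $0<x<\delta(c)$. If $c<\infty$, then $\sup_{\tau\in\Cp}\P_T(\tau\le T+xB)\to0$. If $c=\infty$, then for every $\kappa\in(0,1)$,
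\[
\sup_{\tau\in\Cp}\frac1{|I_T(\kappa)|}\sum_{T'\in I_T(\kappa)}\P_{T'}(T'<\tau\le T'+xB)\to0.
\]
\item If $D_1<\infty$ and $cD_1<1$, then $\sup_{\tau\in\Cp}\P_T(\tau<\infty)\to0$.
\end{enumerate}
\end{theorem}

For finite $c$ the lower bound holds at the changepoint $T$ itself. For $c=\infty$ some averaging is needed, because a detector may spend its whole false-alarm budget near one chosen time. With $\alpha$ fixed and $D<\infty$, parts 1 and 2 give the constant of \citet[Theorem~3.7]{BR}, now attained without randomization.

\subsection{A minimax guarantee for ARL}

We use the criterion of \citet{Pollak} with a burn-in $N$ and a general moment $\rho>0$:
\[
\Risk_{N,\rho}(\tau):=\sup_{T\ge N}\big(\E_T[(\tau-T)^\rho\mid\tau>T]\big)^{1/\rho},\qquad
\mathcal R_{N,\rho}(\mathcal C):=\inf_{\tau\in\mathcal C}\Risk_{N,\rho}(\tau).
\]
The supremum runs over all $T\ge N$ with $\P_T(\tau>T)>0$. The infimum includes detectors that depend on $P_0$, $P_1$, $N$ and $\rho$.

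\begin{theorem}[Optimal delay under ARL control]\label{th:arl}
Let $P_0\ne P_1$ be arbitrary. Suppose that $B=\log\gamma\to\infty$, $1\le N\le\gamma/2$ and $N/B\to c\in[0,\infty]$. Fix $\rho>0$ and put $a=1/(1+\rho)$.
\begin{enumerate}
\item If $c>0$ and $cD_a>1$, then
\[
\lim\frac{\Risk_{N,\rho}(\tA)}{\log\gamma}=\lim\frac{\mathcal R_{N,\rho}(\Cl)}{\log\gamma}=\delta(c).
\]
For $c=\infty$, the lower bound holds under the single constraint $\E_{P_0,\infty}\tau\ge\gamma$.
\item If $D_a<\infty$ and $cD_a\le1$, then $\Risk_{N,\rho}(\tA)$ and $\mathcal R_{N,\rho}(\Cl)$ both equal $\gamma^{1-cD_a+o(1)}$.
\item Let $c<\infty$. The following limits hold in $\P_N$-probability:
\[
\frac{\tA-N}{\log\gamma}\to\delta(c)\ \text{ if }c>0,\ cD_1>1;\qquad
\frac{\log(\tA-N)}{\log\gamma}\to1-cD_1\ \text{ if }D_1<\infty,\ cD_1\le1.
\]
The lower bounds contained in these limits hold for every choice of detectors in $\Cl$.
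\end{enumerate}
\end{theorem}

The R\'enyi divergence has a simple interpretation. The pre-change sample resembles a law $P'$ with probability about $e^{-N\KL(P'\|P_0)}$. When it does, the alarm must wait until about time $\gamma e^{-N\KL(P'\|P_1)}$. The $\rho$th moment is driven by the $P'$ that minimizes $\KL(P'\|P_0)+\rho\KL(P'\|P_1)$, and this minimum is $\rho D_a$. In particular, if $1/D_1<c<1/D_{1/2}$, the typical delay is logarithmic in $\gamma$, but every valid detector has a mean delay that is polynomial in $\gamma$.

Part 1 with $\rho=1$ and $c=\infty$ contains the upper bound of \citet[Theorem~3.8]{BR}. It replaces their window of changepoints, which lies below $o(\gamma)$, by all $T\ge N$ at which the detector can still be running. For $\tA$ these are the $T<2\gamma$. The next result covers every $T\ge N$.

\subsection{A minimax guarantee for e-detectors}

Define the Hoeffding exponent $H(q):=\sup_{\rho>0}\rho\{D_{1/(1+\rho)}-q\}$.

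\begin{theorem}[Optimal mean delay under the optional-horizon inequality]\label{th:opt}
In the setting of Theorem~\ref{th:arl}, let $c>0$.
\begin{enumerate}
\item If $c\Dch>1$, then $\Risk_{N,1}(\tW)$ and $\mathcal R_{N,1}(\Co)$ both equal $(\delta(c)+o(1))\log\gamma$.
\item If $c\Dch<1$, then both equal $\gamma^{1-cH(1/c)+o(1)}$, and $1-cH(1/c)\ge1-c\Dch>0$.
\end{enumerate}
\end{theorem}

Thus, whenever $1/D_{1/2}<c<1/\Dch$, the rule $\tA$ has logarithmic mean delay while every e-detector in the filtration $(\mathcal H_t)$ has polynomial mean delay. The detectors of \citet{BR} satisfy the optional-horizon inequality in the smaller filtration of the conformal ranks, so we do not claim that part 2 applies to them.

\subsection{Second-order optimality and the limits of adaptation}

\begin{assumption}\label{ass:reg}
The likelihood ratio $L=dP_1/dP_0$ exists and is bounded away from $0$ and $\infty$. For some $\beta>1$, $e_k:=D-\KL(P_1|_{\Pi_k}\|P_0|_{\Pi_k})=O(2^{-\beta k})$.
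\end{assumption}

This holds for laws with a common support on a finite alphabet. It also holds on $[0,1]$ if $L$ is positive and H\"older continuous of order $s>1/2$, since bounding KL by $\chi^2$ within each cell gives $e_k=O(2^{-2sk})$.

\begin{theorem}[Second-order optimality]\label{th:second}
Suppose Assumption~\ref{ass:reg} holds and $\alpha\to0$. Let $B=\log(T/\alpha)$, and let $d=O(B)$ be positive integers with
\[
\frac{J(T,d)-B}{\sqrt{\operatorname{Var}_T\Lambda(T,d)}}\to z\in\mathbb R .
\]
Put $I=\{T,\ldots,T+\lfloor T/B^2\rfloor\}$ and $p(\tau):=\min_{T'\in I}\P_{T'}(T'<\tau\le T'+d)$. Then $p(\tP)\to\Phi(z)$ and $\sup_{\tau\in\Cp}p(\tau)\to\Phi(z)$.
\end{theorem}

For $T\ge B^2$, the optimal $\Phi(z)$-quantile of the delay is therefore
\[
\frac BD+z\sqrt{\frac{B\operatorname{Var}_{P_1}(\log L)}{D^3}}+o(\sqrt B).
\]

The last result shows that some regularity is needed for any refinement of the first-order theory. It also treats the one case left out of Theorem~\ref{th:pfa}(3) and Theorem~\ref{th:arl}(2, 3), namely $c=0$ with infinite divergence. There, no detector chosen in advance improves on the convention $0\cdot\infty=0$ for all pairs.

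\begin{theorem}[Limits of adaptation]\label{th:limits}
Let $\mathcal X=[0,1]$ and let $U$ be the uniform law.
\begin{enumerate}
\item Let $P_0=U$, and let $\epsilon(\cdot)$ be any positive function tending to zero at infinity. For every family $\tau_\gamma\in\Cl$ there is a law $P_1$, whose density takes only the values $1/2$ and $3/2$, such that
\[
\Risk_{\lfloor\gamma/2\rfloor,1}(\tau_\gamma)\ge\{1+\epsilon(\log\gamma)\}\frac{\log\gamma}{D}\quad\text{for arbitrarily large }\gamma.
\]
For every $\tau\in\Cp$ and $\kappa\in(0,1)$ there is such a $P_1$ with
\[
\liminf_{N\to\infty}\min_{T\in I_N(\kappa)}\P_T\Big(T<\tau\le T+\{1+\epsilon(\log N)\}\frac{\log N}{D}\Big)=0.
\]
\item Let $P_1=U$. For every family $\tau_\gamma\in\Cl$ and changepoints $T_\gamma=o(\log\gamma)$, there are a law $P_0\perp P_1$ and a sequence $\gamma\to\infty$ along which $\P_{T_\gamma}(\tau_\gamma\le\gamma^{1-\epsilon})\to0$ for every $\epsilon>0$. For every family $\tau_\alpha\in\Cp$ and changepoints $T_\alpha=o(\log(1/\alpha))$, there are a law $P_0\perp P_1$ and a sequence $\alpha\to0$ along which $\P_{T_\alpha}(\tau_\alpha<\infty)\to0$.
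\end{enumerate}
\end{theorem}

\section{A Gaussian example}\label{sec:example}

Let $P_0=N(0,1)$ and $P_1=N(\mu,1)$, with validity still required under all laws. Then $D=D_1=\mu^2/2$, $D_a=a\mu^2/2$ and $\Dch=\mu^2/8$. With $u:=c\mu^2/2$, we have $cH(1/c)=(\sqrt u-1)_+^2$. Table~\ref{tab:gauss} lists the optimal delays. The three transitions occur at pre-change sample sizes $2B/\mu^2$, $4B/\mu^2$ and $8B/\mu^2$.

\begin{table}[h]
\centering
\caption{Optimal delays for a Gaussian mean shift. Powers of $\gamma$ are exact up to a factor $\gamma^{o(1)}$.}\label{tab:gauss}
\smallskip
\begin{tabular}{lcccc}
\toprule
 & Typical, $\Cp$ & Typical, $\Cl$ & Mean, $\Cl$ & Mean, $\Co$\\
\midrule
$0<u<1$ & no detection & $\gamma^{1-u}$ & $\gamma^{1-u/2}$ & $\gamma$\\
$1<u<2$ & $\delta(c)B$ & $\delta(c)B$ & $\gamma^{1-u/2}$ & $\gamma^{2\sqrt u-u}$\\
$2<u<4$ & $\delta(c)B$ & $\delta(c)B$ & $\delta(c)B$ & $\gamma^{2\sqrt u-u}$\\
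$4<u<\infty$ & $\delta(c)B$ & $\delta(c)B$ & $\delta(c)B$ & $\delta(c)B$\\
\bottomrule
\end{tabular}
\end{table}

\section{Conclusion}\label{sec:conc}

The first-order delay of distribution-free change detection depends on the changepoint through the ratio $T/B$. The constant $1/\KL(P_1\|P_0)$ is one end of a curve $\delta(c)$. At the other end, divergences taken in the opposite direction decide whether fast detection is possible at all. A single mixture of two-sample e-values is optimal along the whole curve, under both false-alarm criteria.

We have not resolved the critical points. At $cD_1=1$ we do not decide whether a PFA-valid rule eventually stops. At $cD_a=1$ we show only that the optimal risk is $\gamma^{o(1)}$, and we leave $c\Dch=1$ open for e-detectors. Our statistics are finite sums in closed form, but we have not optimized their computation or studied their small-sample performance.

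\appendix
\begin{center}\textbf{\Large Appendices}\end{center}

\section{Auxiliary Lemmas}\label{app:lemmas}

\begin{lemma}[The function $J$]\label{lem:J}
\leavevmode
\begin{enumerate}
\item $J$ is continuous on $[0,\infty)^2$ and homogeneous of degree one. On $(0,\infty)^2$ it is strictly increasing in each argument. Moreover, $J(s,x)\uparrow sD_1$ as $x\to\infty$, and $J(s,x)\uparrow xD$ as $s\to\infty$.
\item As $k\to\infty$, $J_k(s,x)\to J(s,x)$, and the order-$a$ R\'enyi divergence of the restrictions to $\Pi_k$ tends to $D_a$. If $D<\infty$, then $J(s,x)-J_k(s,x)\le xe_k$, with $e_k$ as in Assumption~\ref{ass:reg}.
\item If $0<x<\delta(c)$, then $J(c,x)<1$. If $x>\delta(c)$, then $J_k(c',x)>1$ for some $k$ and some $c'\in(0,c)$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Growth of the window statistic]\label{lem:growth}
The following hold under $\P_T$, for $1\le n\le T$ and $d\ge1$.
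\begin{enumerate}
\item $\Lambda(n,d)$ and $\Lambda_k(n,d)$ have means $J(n,d)$ and $J_k(n,d)$, and variances at most $2(n+d)$.
\item If $k\le n+d$, then $\log G_T(n,d)\ge\Lambda_k(n,d)-2^{k+2}\log(n+d+1)$ almost surely.
\item $\E_T\{\Lambda(n,d)-\Lambda_k(n,d)\}^+\le J(n,d)-J_k(n,d)+1$.
\item Suppose $B\to\infty$, $N/B\to c$, $x>\delta(c)$ and $b\le B+o(B)$. There is $c'\in(0,c)$ such that, with $n_0=\lceil c'B\rceil$ and $d_0=\lceil xB\rceil$, $\ \sup_{T\ge N}\P_T\{\log G_T(n_0,d_0)<b\}\to0$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Negative moments]\label{lem:neg}
Let $\rho>0$, $a=1/(1+\rho)$ and $0<\Delta<D_a$. There is a constant $K$ such that, for all sufficiently large integers $\ell$ and all $1\le n\le T$,
\[
\E_T\big[G_T(n,\ell n)^{-\rho}\big]\le(n+\ell n+1)^{K}e^{-\rho n\Delta}.
\]
\end{lemma}

\begin{lemma}[Hoeffding's converse]\label{lem:hoef}
Let $q>\Dch$. Then $0\le H(q)\le\Dch$. If $N\to\infty$ and sets $A_N\subseteq\mathcal X^N$ satisfy $P_1^N(A_N)\le e^{-Nq+o(N)}$, then $P_0^N(A_N^c)\ge e^{-NH(q)-o(N)}$.
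\end{lemma}

\section{Proofs}\label{app:proofs}

\pf{Lemma~\ref{lem:window}}
By independence, $\E_{R,\infty}E^\phi=\{(1-R\phi)/(1-\theta)\}^n(R\phi/\theta)^d$. This is at most one, because $p\mapsto(1-p)^np^d$ is maximized at $p=\theta$. Each $E_k$ is an average of the $E^\phi$, and the weights $2^{-k}/\{n(n+1)d(d+1)\}$ have total mass one. This proves the first claim.

For $p\in[0,1]$ we have $\binom{i+j}{j}(1-p)^ip^j\le1$, that is, $i!j!/(i+j+1)!\ge(1-p)^ip^j/(i+j+1)$. Applying this in each cell gives $E_k\ge(n+d+1)^{-2^k}E^\phi$. The weight of $E_k$ in $G$ is at least $(n+d+1)^{-k-4}$, and $2^k+k+4\le2^{k+2}$.\done

\pf{Theorem~\ref{th:valid}}
Probabilities are under $\P_{R,\infty}$. The process $S_t$ is nondecreasing, and $\E\sup_tS_t\le1$ by Lemma~\ref{lem:window}. Markov's inequality gives part 1.

For an integer $1\le m<2\gamma$, the event $\{\tA\le m\}$ implies $S_m\ge4\gamma/m$. It therefore has probability at most $m/(4\gamma)<1/2$. For $m\ge2\gamma$ the bound $m/\gamma$ is trivial. Summing $\P(\tA>m)\ge1/2$ over $0\le m<2\gamma$ gives $\E\tA\ge\gamma$. This proves part 2.

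For an infinite exchangeable sequence, the cells of $\Pi_k$ containing the observations form a mixture of iid sequences, by de Finetti's theorem. So $\E E_k\le1$ still holds, and parts 1 and 2 used nothing else.

For part 3, write $\tau=\tW$ and let $F_t$ be the event that $V_t\ge4\gamma$ or $\lambda_t\le1/(4\gamma)$. Let $\sigma$ be a stopping time. For $t=r+n+d$, we have $\{\sigma\ge t\}\subseteq\{\sigma>r\}$, and the latter event is independent of $G(r,n,d)$. Hence
\[
\sum_t\E[V_t\one\{\sigma\ge t\}]\le\sum_{r\ge0}\P(\sigma>r)=\E\sigma .
\]
Also $\lambda_t$ is independent of $\{\sigma\ge t\}$. Thus $\P(\tau<\infty,\tau\le\sigma)\le\sum_t\P(F_t,\sigma\ge t)\le\E\sigma/(2\gamma)$. The randomizers alone give $\E\tau\le4\gamma$.

We prove the hazard bound by induction on $t$. Since $\E V_t\le1$, we have $\P(F_t)\le1/(2\gamma)$. The event $F_t$ is independent of $\{\tau>t-W\}$. Since $\gamma\ge25$, we have $W\le\gamma/2$ and so $(1-1/\gamma)^W\ge1/2$. The induction hypothesis then gives $\P(\tau\ge t)\ge\P(\tau>t-W)/2$. Therefore
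\[
\P(\tau=t)\le\P(F_t)\,\P(\tau>t-W)\le\P(\tau\ge t)/\gamma .
\]

We record a consequence for later use. The hazard bound gives $\P(\tau>T)\ge\P(\tau>T-W)/2>0$ for every $T$, and these probabilities are the same under $\P_T$ and $\P_{P_0,\infty}$. If $Y\ge0$ depends only on $(X_i,\lambda_i)_{i>T-W}$, it is independent of $\{\tau>T-W\}$. Hence
\begin{equation}\label{eq:cond}
\E_T[Y\mid\tW>T]\le2\,\E_TY .
\end{equation}
\done

\pf{Lemma~\ref{lem:J}}
For every law $R$, and with $M=(sP_0+xP_1)/(s+x)$,
\[
s\KL(P_0\|R)+x\KL(P_1\|R)=J(s,x)+(s+x)\KL(M\|R).
\]
So $J(s,x)$ is the minimum of the left side over $R$. Homogeneity is clear. If $x'>x$ and $M'$ is the mixture for $(s,x')$, then $J(s,x')\ge J(s,x)+(x'-x)\KL(P_1\|M')>J(s,x)$. Taking $R=P_1$ gives $s\KL(P_0\|M)\le J(s,x)\le sD_1$. As $x\to\infty$, $M\to P_1$ in total variation, so $J(s,x)\to sD_1$ by lower semicontinuity of KL. The claims in the variable $s$ are symmetric.

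Let $\mu=P_0+P_1$, $f=dP_0/d\mu\in[0,1]$ and $m=sf+x(1-f)$. Then
\[
J(s,x)=\int\big\{sf\log f+x(1-f)\log(1-f)-m\log m+m\log(s+x)\big\}\,d\mu .
\]
The integrand is a continuous function of $(s,x,f)\in[0,\infty)^2\times[0,1]$, which gives the continuity of $J$. Restricting to $\Pi_k$ replaces $f$ by its cell averages, and these converge to $f$ almost everywhere by the martingale convergence theorem. Bounded convergence gives $J_k\to J$. It applies in the same way to $\int f^a(1-f)^{1-a}d\mu$.

Now let $D<\infty$, and take for $R$ the law with the cell probabilities of $M$ and the conditional laws of $P_0$ within cells. By the chain rule, $s\KL(P_0\|R)+x\KL(P_1\|R)=J_k(s,x)+xe_k$. This completes part 2.

The first claim of part 3 follows from strict monotonicity when $0<c<\infty$, and is immediate for $c\in\{0,\infty\}$. If $x>\delta(c)$, then $J(c,x)>1$. Part 1 provides $c'\in(0,c)$ with $J(c',x)>1$, and part 2 provides $k$.\done

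\pf{Lemma~\ref{lem:growth}}
The means follow from the definitions. Put $\phi=\theta\,dP_1/dM$, so that $1-\phi=(1-\theta)\,dP_0/dM$. Then $\Lambda(n,d)=\log E^\phi(T-n,n,d)$, and
\begin{align*}
\operatorname{Var}_T\Lambda(n,d)&\le nP_0\log^2(1-\phi)+dP_1\log^2\phi\\
&=(n+d)\int\{(1-\phi)\log^2(1-\phi)+\phi\log^2\phi\}\,dM .
\end{align*}
Since $p\log^2p\le4e^{-2}<1$ on $[0,1]$, this is at most $2(n+d)$. The same argument applies to the restricted laws. Their classifier is constant on cells, so Lemma~\ref{lem:window} gives part 2.

Changing measure gives $\E_Te^{\Lambda_k-\Lambda}\le\E_{M,\infty}e^{\Lambda_k}=1$. Hence $\E_T(\Lambda_k-\Lambda)^+\le1$, and part 3 follows from $(\Lambda-\Lambda_k)^+=\Lambda-\Lambda_k+(\Lambda_k-\Lambda)^+$.

For part 4, take $c'$ and $k$ from Lemma~\ref{lem:J}(3). Eventually $n_0\le N$. The function $J_k$ is nondecreasing and homogeneous, so $J_k(n_0,d_0)\ge(1+\eta)B$ for a fixed $\eta>0$. By parts 1 and 2 and Chebyshev's inequality, the probability is $O(1/B)$. It does not depend on $T\ge n_0$.\done

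\pf{Lemma~\ref{lem:neg}}
Let $p_C=P_0(C)$, $q_C=P_1(C)$ and $Z_\epsilon=\sum_{C\in\Pi_k}(p_C+\epsilon)^a(q_C+\epsilon)^{1-a}$. Note that $\rho a=1-a$ and $(1+\rho)(1-a)=\rho$. By Lemma~\ref{lem:J}(2), we can fix $k$ and then $\epsilon>0$ such that $Z_\epsilon^{1+\rho}<e^{-\rho\Delta}$.

Let $\tilde u$ equal $\{(p_C+\epsilon)/(q_C+\epsilon)\}^a$ on $C$. Then $P_1\tilde u\le Z_\epsilon$ and $P_0\tilde u^{-\rho}\le Z_\epsilon$. So $u=\tilde u/P_1\tilde u$ is positive, bounded and constant on cells, and it satisfies
\[
P_1u=1,\qquad P_0u^{-\rho}\le Z_\epsilon^{1+\rho}<e^{-\rho\Delta}.
\]
For $\ell\ge\max(k,2\sup u)$, put $v=1+(1-u)/\ell$ and $\theta=\ell/(\ell+1)$. The classifier $\phi=\theta v$ takes values in $(0,1)$ and satisfies $1-\phi=(1-\theta)u$. Since $P_1v=1$, Taylor's theorem gives $P_1v^{-\rho}\le1+K'/\ell^2$ with $K'$ independent of $\ell$. Hence
\[
\E_T\big[E^\phi(T-n,n,\ell n)^{-\rho}\big]=(P_0u^{-\rho})^n(P_1v^{-\rho})^{\ell n}\le\big(e^{K'/\ell}P_0u^{-\rho}\big)^n\le e^{-\rho n\Delta}
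\]
for all large $\ell$, uniformly in $n$. Lemma~\ref{lem:window} gives the claim with $K=\rho2^{k+2}$.\done

\pf{Lemma~\ref{lem:hoef}}
With $a=1/(1+\rho)$, we have $\rho(D_a-q)\le q-(q-\Dch)/a\le\Dch$. Letting $\rho\to0$ shows that $H(q)\ge0$. So $H$ is finite and convex on $(\Dch,\infty)$, and hence continuous there.

We use the Cram\'er--Chernoff theorem \citep{Chernoff,Bahadur}: for iid real random variables $Y_i$,
\[
\P(Y_1+\cdots+Y_N\ge0)^{1/N}\to\inf_{t\ge0}\E e^{tY_1}.
\]
Fix $q'\in(\Dch,q)$ and put $h=H(q')$. Let $f_0,f_1$ be densities of $P_0,P_1$, and put $g=e^{q'-h}f_1$. Define $Z(a)=\int_{\{f_0g>0\}}f_0^ag^{1-a}$ for $a\in\mathbb R$. This function is convex, and it is finite and continuous on $[0,1]$. For $0<a<1$, the definition of $h$ gives
\[
-\log Z(a)=(1-a)(D_a-q')+(1-a)h\le ah+(1-a)h=h .
\]
Apply the theorem to $\log(f_0/g)$ under $g$, and to $\log(g/f_0)$ under $f_0$, with both measures restricted to $\{f_0g>0\}$ and normalized. This yields
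\[
\liminf_N\Big(\int\min(f_0^{\otimes N},g^{\otimes N})\Big)^{1/N}\ge\max\Big\{\inf_{a\ge0}Z(a),\inf_{a\le1}Z(a)\Big\}=\min_{[0,1]}Z\ge e^{-h},
\]
where the equality follows from convexity. The integral is at most $e^{N(q'-h)}P_1^N(A_N)+P_0^N(A_N^c)$. The first summand is at most $e^{-Nh-N(q-q')+o(N)}$, so $P_0^N(A_N^c)\ge e^{-Nh-o(N)}$. Let $q'\uparrow q$.\done

\pf{Proposition~\ref{prop:lower}}
If $\P$ has log-likelihood ratio $Y$ with respect to $\P'$ on a $\sigma$-field containing $F$, then $\P(F)\le e^y\P'(F)+\P(Y>y)$. The randomizers have the same law under all our measures and do not enter $Y$. Parts 1 and 2 are the cases $\P'=\P_{M,\infty}$ on $\mathcal H_{T+d}$ and $\P'=\P_{P_1,\infty}$. For part 3, use $\P'=\P_{P_0,\infty}$ on $\mathcal H_{T+d}$ for each $T\in I$, and note that $\sum_T\one\{T<\tau\le T+d\}\le d\,\one\{\tau<\infty\}$.

For part 4, put $a=1/(1+\rho)$ and assume $\E_T\tau^\rho<\infty$. The linear false-alarm bound gives
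\[
\E_{P_1,\infty}[1/\tau]\le\int_0^1\min\{1,1/(u\gamma)\}\,du=(1+\log\gamma)/\gamma .
\]
Let $f$ and $g$ be densities of $\P_T$ and $\P_{P_1,\infty}$ with respect to their sum. Since $\rho a=1-a$, H\"older's inequality gives
\[
e^{-(1-a)TD_a}=\int f^ag^{1-a}=\int_{\{f>0\}}(f\tau^\rho)^a(g/\tau)^{1-a}\le(\E_T\tau^\rho)^a\,(\E_{P_1,\infty}[1/\tau])^{1-a}.
\]
Raise both sides to the power $1/(1-a)$.\done

\pf{Proposition~\ref{prop:upper}}
Since $w_r=\int_{e+r}^{e+r+1}dx/(x\log^2x)$, we have
\begin{equation}\label{eq:w}
w_{T-n}\ge\frac1{(T+3)\log^2(T+3)}.
\end{equation}
Also $S_{T+d}\ge w_{T-n}G_T(n,d)$ and $T+d\ge(T+3)/4$. If $n+d\le W$, then $V_{T+d}\ge G_T(n,d)$. These inequalities give the first claim for the three boundaries in \eqref{eq:b}. The second follows from Lemma~\ref{lem:growth}(1, 2) and Chebyshev's inequality.\done

\pf{Theorem~\ref{th:pfa}}
Part 1 follows from Proposition~\ref{prop:upper} and Lemma~\ref{lem:growth}(4), applied with $N=T$ and a slightly smaller $x$.

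For part 2, put $d=\lfloor xB\rfloor$. By Lemma~\ref{lem:J}(3), we can choose $\xi$ with $J(c,x)<\xi<1$. Suppose first that $c<\infty$. Then $T=O(B)$, and $J(T,d)/B\to J(c,x)$ by homogeneity and continuity. Proposition~\ref{prop:lower}(1) with $y=\xi B$, together with Chebyshev's inequality, gives
\begin{equation}\label{eq:finitec}
\P_T(\tau\le T+d)\le e^{\xi B}\,\P_{M,\infty}(\tau\le T+d)+O(1/B).
\end{equation}
The first term is at most $e^{\xi B}\alpha=Te^{-(1-\xi)B}\to0$.

If $c=\infty$, then $D<\infty$ and $xD<\xi$. A log-likelihood ratio with finite mean is integrable. Apply Proposition~\ref{prop:lower}(3) with $y=\xi B$ and $|I_T(\kappa)|\ge(1-\kappa)T$. The first term is at most $de^{-(1-\xi)B}/(1-\kappa)\to0$, and the second tends to zero by the law of large numbers.

For part 3, choose $\xi\in(cD_1,1)$. We have
\begin{equation}\label{eq:lln}
\frac1B\sum_{i\le T}\log\frac{dP_0}{dP_1}(X_i)\to cD_1\quad\text{in $\P_T$-probability},
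\end{equation}
by the law of large numbers if $c>0$ and by Markov's inequality if $c=0$. Now apply Proposition~\ref{prop:lower}(2) with $F=\{\tau<\infty\}$ and $y=\xi B$.\done

\pf{Theorem~\ref{th:arl}}

\smallskip\noindent\emph{Upper bounds.}
Write $\tau=\tA$. Only changepoints $N\le T<2\gamma$ enter the risk, and for them $\P_T(\tau>T)\ge1/2$. All estimates below are uniform over these $T$.

Fix $0<\Delta<D_a$ and take $\ell$ from Lemma~\ref{lem:neg}. Put $\bar n=\lceil3B/\Delta\rceil$, $n=T\wedge\bar n$ and $d_1=\ell\bar n=O(B)$. On $\{\tau>T+d_1\}$ there is no alarm at time $t=\tau-1\ge T+\ell n$. Hence
\[
4\gamma>tS_t\ge(\tau-T)\,w_{T-n}\,G_T(n,\ell n).
\]
By \eqref{eq:w} and Lemma~\ref{lem:neg},
\[
\E_T[(\tau-T)^\rho;\ \tau>T+d_1]\le\{\gamma^{1+o(1)}Te^{-n\Delta}\}^\rho .
\]
If $T\le\bar n$, then $Te^{-n\Delta}\le\gamma^{o(1)}e^{-N\Delta}$. Otherwise $Te^{-n\Delta}\le2\gamma^{-2}$. In both cases,
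\begin{equation}\label{eq:tail}
\E_T[(\tau-T)^\rho;\ \tau>T+d_1]\le\{\gamma^{o(1)}(\gamma e^{-N\Delta}+\gamma^{-1})\}^\rho .
\end{equation}

In part 1, choose $\Delta$ with $c\Delta>1$, so that \eqref{eq:tail} tends to zero. Here $\delta(c)<\infty$, because $D_a\le D_1$. Fix $x>\delta(c)$ and put $d_0=\lceil xB\rceil$. Proposition~\ref{prop:upper} and Lemma~\ref{lem:growth}(4) give $\P_T(\tau>T+d_0)\to0$. Therefore
\[
\E_T[(\tau-T)^\rho\mid\tau>T]\le d_0^\rho+2d_1^\rho\,\P_T(\tau>T+d_0)+o(1)=(xB)^\rho+o(B^\rho).
\]
Let $x\downarrow\delta(c)$.

In part 2, \eqref{eq:tail} gives $\Risk_{N,\rho}(\tau)^\rho\le d_1^\rho+2\gamma^{\rho(1-c\Delta)+o(1)}$. Let $\Delta\uparrow D_a$.

\smallskip\noindent\emph{The lower bound $\delta(c)$.}
We show that $\liminf\mathcal R_{N,\rho}(\Cl)/B\ge\delta(c)$ for every $c$. Fix $0<x<\delta(c)$ and $\xi\in(J(c,x),1)$, and put $d=\lfloor xB\rfloor$.

If $c<\infty$, use \eqref{eq:finitec} with $T=N$. Since $\P_{M,\infty}(\tau\le N+d)\le(N+d)/\gamma=O(B)e^{-B}$, we get
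\begin{equation}\label{eq:typical}
\sup_{\tau\in\Cl}\P_N(\tau\le N+xB)\to0 .
\end{equation}
Hence $\mathcal R_{N,\rho}(\Cl)\ge(1-o(1))xB$.

If $c=\infty$, suppose that $\Risk_{N,\rho}(\tau)\le x'B$ for a fixed $x'<x$. Put $2\eta=1-(x'/x)^\rho$. By Markov's inequality,
\[
\P_T(T<\tau\le T+d)\ge2\eta\,\P_T(\tau>T)\qquad\text{for all }T\ge N.
\]
The log-likelihood ratio of $X_{T+1},\ldots,X_{T+d}$ is independent of $\{\tau>T\}$. For large $\gamma$ it exceeds $\xi B$ with probability at most $\eta$, since $xD<\xi$. Changing measure gives
\[
\P_{P_0,\infty}(T<\tau\le T+d)\ge\eta\gamma^{-\xi}\,\P_{P_0,\infty}(\tau>T)\qquad\text{for all }T\ge N.
\]
Applying this at $T=N,N+d,\ldots$ yields $\E_{P_0,\infty}\tau\le N+d\gamma^\xi/\eta$. This is less than $\gamma$ for large $\gamma$, which contradicts $\E_{P_0,\infty}\tau\ge\gamma$. Let $x'\uparrow\delta(c)$.

\smallskip\noindent\emph{The lower bound in part 2.}
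If $cD_a=1$, it suffices that $\Risk_{N,\rho}\ge1$. Let $cD_a<1$. Since $\tau\le2\max\{N,(\tau-N)^+\}$, we have $\E_N\tau^\rho\le2^\rho\{N^\rho+\Risk_{N,\rho}(\tau)^\rho\}$. Proposition~\ref{prop:lower}(4) bounds the left side below by $\gamma^{\rho(1-cD_a)-o(1)}$, while $N=O(\log\gamma)$.

\smallskip\noindent\emph{Part 3.}
Every $\tau\in\Cl$ satisfies $\P_N(\tau\le N)\le N/\gamma\to0$. If $cD_1>1$, combine \eqref{eq:typical} with Proposition~\ref{prop:upper} and Lemma~\ref{lem:growth}(4).

Let $cD_1\le1$. For $\beta>1-cD_1$, choose $\rho$ so small that $\beta>1-cD_a$. Part 2 and Markov's inequality give $\P_N(\tA-N>\gamma^\beta)\to0$. For $0<\beta<1-cD_1$, choose $\xi\in(cD_1,1-\beta)$. Proposition~\ref{prop:lower}(2) and \eqref{eq:lln} give, for every $\tau\in\Cl$,
\[
\P_N(\tau\le N+\gamma^\beta)\le\gamma^{\xi-1}(N+\gamma^\beta)+o(1)\to0 .
\]
If $cD_1=1$, the lower bound holds because $\tau-N\ge1$ with probability tending to one.\done

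\pf{Theorem~\ref{th:opt}}

\smallskip\noindent\emph{Upper bounds.}
Fix $\rho>0$, $a=1/(1+\rho)$, $0<\Delta<D_a$ and $0<c''<c$. Take $\ell$ from Lemma~\ref{lem:neg}, and put $n=\lceil c''B\rceil$ and $d_1=\ell n$. Eventually $n\le N$ and $n+d_1\le W$. Let $F_1=\{G_T(n,d_1)<4\gamma\}$. By Markov's inequality and Lemma~\ref{lem:neg}, uniformly over $T\ge N$,
\[
\P_T(F_1)\le\gamma^{-\rho(c''\Delta-1)+o(1)} .
\]
Let $\Gamma$ be the waiting time after $T+d_1$ until the first $t$ with $\lambda_t\le1/(4\gamma)$. It has mean $4\gamma$ and is independent of $F_1$. By Proposition~\ref{prop:upper}, $\tW-T\le d_1+\Gamma\one_{F_1}$. So \eqref{eq:cond} gives
\[
\Risk_{N,1}(\tW)\le d_1+8\gamma^{1-\rho(c''\Delta-1)+o(1)} .
\]
The supremum of $\rho(c''\Delta-1)$ over the admissible parameters is $cH(1/c)$ when $c<\infty$. If $c\Dch<1$, Lemma~\ref{lem:hoef} gives $cH(1/c)\le c\Dch<1$, and the upper bound of part 2 follows.

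If $c\Dch>1$, choose the parameters so that $c''(1-a)\Delta>1$. This is equivalent to $\rho(c''\Delta-1)>1$, so $\gamma\P_T(F_1)\to0$. Since $\Dch\le D_1$, we have $\delta(c)<\infty$. For $x>\delta(c)$, take $n_0$ and $d_0$ from Lemma~\ref{lem:growth}(4), and let $F_0=\{G_T(n_0,d_0)<4\gamma\}$. Eventually $n_0+d_0\le W$, and then
\[
\tW-T\le d_0+d_1\one_{F_0}+\Gamma\one_{F_1}.
\]
By \eqref{eq:cond}, $\Risk_{N,1}(\tW)\le d_0+o(B)$. Let $x\downarrow\delta(c)$.

\smallskip\noindent\emph{Lower bounds.}
Since $\Co\subseteq\Cl$, the lower bound $\delta(c)$ was proved in Theorem~\ref{th:arl}. For part 2, let $\tau\in\Co$ and $m=\lfloor\gamma/4\rfloor$. Let $\psi(x_1,\ldots,x_N)$ be the probability that $\tau\le N+m$ when the first $N$ observations are $x_1,\ldots,x_N$ and the rest are iid from $P_1$. Put $A=\{\psi>1/2\}$, and consider the stopping time $\sigma=N+m\one_A(X_1,\ldots,X_N)$. The optional-horizon inequality under $P_1$ gives
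\[
\tfrac12P_1^N(A)\le\P_{P_1,\infty}(\tau\le\sigma)\le\frac{N+mP_1^N(A)}{\gamma}\le\frac N\gamma+\tfrac14P_1^N(A).
\]
Hence $P_1^N(A)\le4N/\gamma=e^{-N/c+o(N)}$. Lemma~\ref{lem:hoef} with $q=1/c$ gives $P_0^N(A^c)\ge\gamma^{-cH(1/c)-o(1)}$. Finally,
\[
\Risk_{N,1}(\tau)\ge m\,\P_N(\tau>N+m)\ge\tfrac m2P_0^N(A^c).
\]
This holds for every choice of $\tau\in\Co$ along the sequence, and so for the infimum.\done

\pf{Theorem~\ref{th:second}}
With $\theta=d/(T+d)$, the pre-change summands of $\Lambda(T,d)$ are $-\log\{1+\theta(L-1)\}=O(\theta)$. The post-change summands are $\log L-\log\{1+\theta(L-1)\}=O(1)$. So the variance is $O(T\theta^2+d)=O(B)$, and therefore $J(T,d)=B+O(\sqrt B)$.

Since $J(T,d)\le\min(TD_1,dD)$, it follows that $d\asymp B$ and that $\theta$ is bounded away from one. The variance of a post-change summand is continuous and positive in $\theta\in[0,1)$, because $L$ is not constant. Hence $\operatorname{Var}_T\Lambda(T,d)\asymp B$. The summands are uniformly bounded, so Lindeberg's theorem gives
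\begin{equation}\label{eq:clt}
\P_T\{\Lambda(T,d)>y\}\to\Phi(z)\qquad\text{whenever }y=B+o(\sqrt B).
\end{equation}

Put $\Lambda(\infty,d)=\sum_{i=T+1}^{T+d}\log L(X_i)$. For $B^2\le n\le T$,
\[
\Lambda(n,d)-\Lambda(\infty,d)=-\sum_{i=T-n+1}^{T+d}\log\Big[1+\frac d{n+d}\{L(X_i)-1\}\Big].
\]
As $P_0(L-1)=0$, this has mean and variance $O(d^2/n)=O(1)$. Hence \eqref{eq:clt} also holds for $\Lambda(n,d)$ with $n:=T\wedge\lceil B^2\rceil$, and for $\Lambda(\infty,d)$ when $T\ge B^2$.

For achievability, choose $k$ with $2^k\asymp B^{1/(1+\beta)}$. By Lemma~\ref{lem:J}(2), $J(n,d)-J_k(n,d)\le de_k=O(B^{1/(1+\beta)})$. Since $\beta>1$, Lemma~\ref{lem:growth}(2, 3) gives
\[
\log G_T(n,d)\ge\Lambda(n,d)-o_{\P}(\sqrt B).
\]
For all $T'\in I$, the law of $G_{T'}(n,d)$ under $\P_{T'}$ is the same, the boundary is $B+O(\log B)$, and $\P_{T'}(\tP\le T')\le\alpha\to0$. Proposition~\ref{prop:upper} yields $\liminf p(\tP)\ge\Phi(z)$.

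For the converse, take $y=B-B^{1/4}$ and $\tau\in\Cp$. If $T<B^2$, Proposition~\ref{prop:lower}(1) gives
\[
p(\tau)\le B^2e^{-B^{1/4}}+\P_T\{\Lambda(T,d)>y\}.
\]
If $T\ge B^2$, then $|I|\ge T/B^2$, and Proposition~\ref{prop:lower}(3) gives
\[
p(\tau)\le dB^2e^{-B^{1/4}}+\P_T\{\Lambda(\infty,d)>y\}.
\]
Both bounds tend to $\Phi(z)$.\done

\pf{Theorem~\ref{th:limits}}

\smallskip\noindent\emph{Part 1.}
Let $\eta_j=2^{-j}$ for $j\ge1$. Divide $(\eta_j,2\eta_j]$ into $m_j$ equal intervals, with $m_j$ chosen below. In each interval, let an independent fair sign decide which half has density $3/2$ and which has density $1/2$. This defines a random law $P_1$, whose divergence $D=\frac34\log\frac32+\frac14\log\frac12$ does not depend on the signs. Let $Q_j$ be the law obtained from $P_1$ by setting the density to one on $(\eta_j,2\eta_j]$. Then $\KL(Q_j\|U)=(1-\eta_j)D$.

At stage $j$ we choose $B_j$, equal to $\log\gamma_j$ in the ARL case and to $\log N_j$ in the PFA case. Let $I_j$ be the set of integers in $[\gamma_j/2,3\gamma_j/4]$, or $I_{N_j}(\kappa)$, respectively. For large $B_j$ we have $|I_j|\ge\kappa'e^{B_j}$ with a fixed $\kappa'>0$. Put $d_j=\lfloor(1+\eta_j/2)B_j/D\rfloor$. Let $\bar p_j(Q)$ be the average over $T\in I_j$ of $\P_T(T<\tau\le T+d_j)$ when the post-change law is $Q$. Here $\tau=\tau_{\gamma_j}$ in the ARL case.

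We have $d_j\KL(Q_j\|U)\le(1-\eta_j/2)B_j$ and $|\log dQ_j/dU|\le1$. Proposition~\ref{prop:lower}(3) with $y=(1-\eta_j/4)B_j$ and Chebyshev's inequality give
\[
\bar p_j(Q_j)\le\frac{d_j}{\kappa'}e^{-\eta_jB_j/4}+\frac{16d_j}{(\eta_jB_j)^2},
\]
whatever the signs and the numbers $m_i$. Choose $B_j\ge j$ so large that the right side is at most $8^{-j}$ and $\epsilon(B_j)\le\eta_j/4$. Then choose $m_j\ge8^jd_j^2$.

Average the density of $P_1^{d_j}$ over the signs in $(\eta_j,2\eta_j]$. The result equals the density of $Q_j^{d_j}$, except where two points fall in the same one of the $m_j$ intervals. That event has probability at most $d_j^2/m_j$. So the mean of $\bar p_j(P_1)$ over all signs is at most $2\cdot8^{-j}$. Consequently $\sum_j4^j\bar p_j(P_1)<\infty$ almost surely, and we fix signs for which this holds.

The PFA claim follows at once. In the ARL case, some $T\in I_j$ has $\P_T(T<\tau\le T+d_j)=o(4^{-j})$, while $\P_T(\tau>T)\ge1/4$. The conditional mean delay at this $T$ is at least
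\[
\{1-o(4^{-j})\}(1+\eta_j/2)B_j/D\ge(1+\eta_j/4)B_j/D
\]
for large $j$.

\smallskip\noindent\emph{Part 2.}
At stage $j$, let $B_j$ be $\log\gamma_j$ or $\log(1/\alpha_j)$, and let $T_j$ be the corresponding changepoint. Let $F_j$ be the event $\{\tau_{\gamma_j}\le\gamma_j^{1-1/j}\}$ or $\{\tau_{\alpha_j}<\infty\}$, respectively. In both cases $\P_{U,\infty}(F_j)\le e^{-B_j/j}$. Since the changepoint is $o(B)$, we can choose $B_j\ge j$ with $2^{jT_j}e^{-B_j/j}\le2^{-j}$. Then choose $i_1<i_2<\cdots$ with $T_j^22^{j-i_j}\le2^{-j}$.

Let $\zeta_j:\{0,1\}^{i_j-1}\to\{0,1\}$ be independent, uniformly random functions. Define $P_0$ through binary digits. Digit $i_j$ equals $\zeta_j$ of the preceding digits, and all other digits are independent and fair. Each constraint halves the Lebesgue measure of the set carrying $P_0$, so $P_0\perp U$. Let $P^{(j)}$ be the law with only the first $j-1$ constraints. Its density is at most $2^{j-1}$.

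Among $T_j$ draws from $P_0$, two share their first $i_j-1$ digits with probability at most $T_j^22^{j-i_j}$. Otherwise the functions $\zeta_j,\zeta_{j+1},\ldots$ are evaluated at distinct arguments. After averaging over these functions, all later digits are then independent and fair, as they are under $P^{(j)}$. So the mean of $\P_{T_j}(F_j)$ over the $\zeta$'s is at most
\[
2^{jT_j}\,\P_{U,\infty}(F_j)+2^{-j}\le2^{1-j}.
\]
This is summable, so $\P_{T_j}(F_j)\to0$ for almost every choice of the $\zeta$'s.\done

\end{document}
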